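\documentclass{amsart}
\usepackage{amssymb,amsmath,times,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{sublemma}{}[thm]

\newcommand{\btu}{\mathbin{\triangle}}

\title{Higgs lift delta-matroids as delta-matroids without holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  In~\cite{BCN}, Bonin, Chun, and Noble characterized Higgs lift
  delta-matroids by seven excluded minors. We give a simpler proof.
  Call an infeasible set a hole if it lies between two feasible sets
  and has the same size as a third. In a minor-minimal delta-matroid
  with a hole, every hole contains at most two elements and omits at
  most two, and the seven excluded minors can be read off from this.
  We also give short proofs of the characterizations, due to the same
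  authors, of full Higgs lift delta-matroids among delta-matroids and
  of delta-matroids among set systems.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{set system} $S=(E,\mathcal{F})$ consists of a finite set $E$
and a family $\mathcal{F}$ of subsets of $E$, called the
\emph{feasible sets}. It is \emph{proper} if it has a feasible set,
and \emph{even} if the sizes of its feasible sets all have the same
parity. Following Bouchet~\cite{ab1}, we call a proper set system a
\emph{delta-matroid} if it obeys the \emph{symmetric exchange axiom}:
\begin{quote}
  (SE) \ whenever $X$ and $Y$ are feasible and $u\in X\btu Y$, the set
  $X\btu\{u,v\}$ is feasible for some $v\in X\btu Y$, where $v=u$ is
  allowed.
\end{quote}
We refer to an instance of (SE) by its triple $(X,Y,u)$.

The smallest feasible sets of a delta-matroid $D$ are the bases of a
matroid $D_{\min}$, and the largest are the bases of a matroid
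$D_{\max}$. Every feasible set is spanning in $D_{\min}$ and
independent in $D_{\max}$. The delta-matroids in which all such sets
are feasible are the generalized matroids of Tardos~\cite{Tardos},
also known as saturated delta-matroids~\cite{DFM}. Bonin, Chun, and
Noble~\cite{BCN} introduced the larger class of Higgs lift
delta-matroids, in which the sets of certain sizes may be left out,
and they showed that this class has seven excluded
minors~\cite[Theorem~3.4]{BCN}.

In Section~\ref{sec:hl}, we give a simpler proof of that result
(Theorem~\ref{thm:higgs}). The original proof finds the lowest
nonempty layer of $D$ that differs from the corresponding Higgs lift,
and uses the connectivity of the bases of that matroid under exchanges
to place a missing set next to a feasible one. Two applications of
(SE) then enclose these sets in a minor with at most four elements,
whose remaining sets are examined one by one. We borrow those two
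exchanges~\cite[3.4.1]{BCN}, but we apply them to an arbitrary missing
set, which we call a hole, and a nearest feasible set of the same
size. This dispenses with both the lowest layer and connectivity. It
also bounds the size of \emph{every} hole in a minor-minimal example,
and that bound replaces most of the case analysis: for instance, it
shows at once that an example on four elements is even. The theorem
for generalized matroids, which is deduced in~\cite{BCN} from the list
of seven, needs only one exchange (Proposition~\ref{prop:full}).

The other principal result of~\cite{BCN} lists the excluded minors for
delta-matroids among set systems. It is applied to vf-safe
delta-matroids in~\cite{BCN2}, and Calvert, Dermenjian, Fink, and
Smith~\cite{CDFS} have recently given a related local description of
strong delta-matroids. We reprove it in Section~\ref{sec:exmin}
(Theorem~\ref{thm:delta}). We start, as in~\cite{BCN}, from a minimal
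failure of (SE). In place of the cases treated there, we show that one
element $a$ lies in all nonempty feasible sets, so that all of them
other than $E$ have the form $\{a,v\}$.

Beyond textbook matroid theory, for which see~\cite{oxley}, everything
that we use is proved below.

\section{Background}

The material in this section is known, and is also the starting point
of the proofs in~\cite{BCN}. We often write $e$ for $\{e\}$.

\subsection{Minors and twists}

Let $S=(E,\mathcal{F})$ be a proper set system. For
$P\subseteq R\subseteq E$, let
\[S[P,R]=(R-P,\ \{F-P\,:\,F\in\mathcal{F},\ P\subseteq F\subseteq R\}).\]
The \emph{deletion} and \emph{contraction} of an element $e$ are
$S[\emptyset,E-e]$ and $S[e,E]$, except that if one of these is not
proper, then it is replaced by the other. A \emph{minor} is the result
of a sequence of these operations.

The minors of $S$ are exactly the proper set systems of the form
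$S[P,R]$ (compare~\cite[Lemma~2.1]{BCN}). Indeed, each operation
preserves this form. Conversely, a feasible set between $P$ and $R$
survives while we contract the elements of $P$ and delete those of
$E-R$, so the exception never arises and we reach $S[P,R]$.

For $A\subseteq E$, the \emph{twist} $S*A$ has ground set $E$ and
feasible sets $F\btu A$ for $F\in\mathcal{F}$. The \emph{dual} $S^*$
is the twist by $E$. Twisting preserves symmetric differences, and the
sets $X\btu\{u,v\}$ in (SE) lie between $X\cap Y$ and $X\cup Y$. Thus,
twists and minors of delta-matroids are delta-matroids.

\subsection{Quotients and Higgs lifts}

A matroid $Q$ is a \emph{quotient} of a matroid $L$ on the same set if
every circuit of $L$ is a union of circuits of $Q$
(see~\cite[Section~7.3]{oxley} for equivalent definitions). In that
case, for $0\leq i\leq r(L)-r(Q)$, the \emph{Higgs lift} $H^i_{Q,L}$
is the matroid whose bases are the $(r(Q)+i)$-element sets that are
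both spanning in $Q$ and independent in $L$.

The next proposition serves only to translate the definition of a
Higgs lift delta-matroid. It is due to Bouchet and Duchamp
\cite[Property~4.1]{rep} and Bouchet~\cite[Theorem~3.3]{multi2}. We
include a proof for completeness; that of part~(2) is modeled on
Bouchet's orthogonality argument for multimatroids.

\begin{prop}\label{prop:bouchet}
  Let $D$ be a delta-matroid.
  \begin{enumerate}
  \item The subsets of feasible sets are the independent sets of a
    matroid $D_{\max}$, and the supersets of feasible sets are the
    spanning sets of a matroid $D_{\min}$.
  \item $D_{\min}$ is a quotient of $D_{\max}$.
  \end{enumerate}
\end{prop}

\begin{proof}
  If $B$ is a largest feasible set, $F$ is feasible, and $u\in F-B$,
  then the element $v$ given by (SE) for $(B,F,u)$ must lie in $B-F$.
  So the largest feasible sets satisfy the dual form of basis
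  exchange, and repeated exchanges produce one that contains $F$. With
  duality, this gives (1).

  If (2) fails, then some circuit $C$ of $D_{\max}$ has an element $e$
  that is not spanned by $C-e$ in $D_{\min}$, so $C\cap C'=\{e\}$ for
  some cocircuit $C'$ of $D_{\min}$. Choose a feasible set $F$ that
  maximizes $|(C-e)\cap F|+|(C'-e)-F|$. Passing to $D^*$ interchanges
  the roles of $C$ and $C'$ and complements $F$, so we may assume that
  $e\in F$. Let $M=(D*(C'-e))_{\max}$ and $W=(C\cup C')-e$. By (1),
  $C$ is a circuit of $M$, so $W$ spans $e$ in $M$. However,
  $F\btu(C'-e)$ is independent in $M$ and contains $e$, and by the
  choice of $F$ it contains a basis of $M|W$. This is a contradiction.
\end{proof}

\section{Higgs lift delta-matroids}\label{sec:hl}

A delta-matroid is a \emph{Higgs lift delta-matroid} if its feasible
sets are the bases of the matroids $H^i_{Q,L}$ with $i\in K$, where
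$Q$ is a quotient of $L$, and $K$ is a subset of
$\{0,1,\ldots,r(L)-r(Q)\}$ that does not omit two consecutive members
of that set. It is \emph{full} if $K$ can be taken to be the whole
set.

A \emph{hole} of a set system is an infeasible set $X$ for which there
are feasible sets $F$, $F'$, and $Y$ with
\[F\subseteq X\subseteq F' \qquad\text{and}\qquad |X|=|Y|.\]
The following lemma is a variant of~\cite[Lemma~3.2]{BCN}.

\begin{lemma}\label{lem:holes}
  The Higgs lift delta-matroids are the delta-matroids with no holes.
\end{lemma}

\begin{proof}
  In the Higgs lift delta-matroid given by $Q$, $L$, and $K$, a set
  between two feasible sets is spanning in $Q$ and independent in $L$,
  so its size determines whether it is feasible. Thus, there are no
  holes.

  Conversely, let $D=(E,\mathcal{F})$ have no holes. Take
  $Q=D_{\min}$, $L=D_{\max}$, and
  $K=\{|F|-r(Q)\,:\,F\in\mathcal{F}\}$. By
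  Proposition~\ref{prop:bouchet}, the bases of $H^i_{Q,L}$ are the
  sets of size $r(Q)+i$ that lie between two feasible sets. So
  $\mathcal{F}$ consists of these bases for $i\in K$. The set $K$
  contains $0$ and $r(L)-r(Q)$. Its successive members differ by at
  most two, since (SE) adds one or two elements to any feasible set
  that is properly contained in a basis of $L$.
\end{proof}

We name the excluded minors as in~\cite{BCN}. In lists, we write $ab$
for $\{a,b\}$, and so on. Each $U_i$ has $\emptyset$ and its ground
set as feasible sets, together with the sets shown here.
\[
\begin{array}{c|c|l}
  & \text{ground set} & \text{other feasible sets}\\ \hline
  U_1 & ab   & a\\
  U_2 & abc  & c,\ ab\\
  U_3 & abcd & ab,\ cd\\
  U_4 & abcd & ab,\ cd,\ bc\\
  U_5 & abcd & ab,\ cd,\ bc,\ ad\\
  U_6 & abcd & ad,\ bc,\ ab,\ ac\\
  U_7 & abcd & ab,\ cd,\ bc,\ ad,\ ac
\end{array}
\]

\begin{thm}[{\cite[Theorem~3.4]{BCN}}]\label{thm:higgs}
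  The Higgs lift delta-matroids are exactly the delta-matroids in
  which no minor is isomorphic to one of $U_1,U_2,\ldots,U_7$.
\end{thm}

\begin{proof}
  If $X$ is a hole of a minor $D[P,R]$, then $X\cup P$ is a hole of
  $D$. Also, $\{b\}$ is a hole of $U_1$ and $U_2$, and $\{b,d\}$ is a
  hole of $U_3,\ldots,U_7$. By Lemma~\ref{lem:holes}, it remains to
  show that a delta-matroid $D=(E,\mathcal{F})$ that is minor-minimal
  with a hole is isomorphic to some $U_i$. Minimality gives the
  following.

  \begin{sublemma}\label{min}
    If a feasible set and an infeasible set of the same size both lie
    between feasible sets $P\subseteq R$, then $P=\emptyset$ and $R=E$.
  \end{sublemma}

  Let $X$ be any hole, with $F\subseteq X\subseteq F'$ for feasible
  sets $F$ and $F'$. Among the feasible sets of size $|X|$, choose $Y$
  nearest to $X$, that is, with $|X\btu Y|$ least. Take $x\in X-Y$ and
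  $y\in Y-X$. Applying (SE) to $(Y,F',x)$ and to $(Y,F,y)$ gives
  feasible sets
  \[R=Y\btu\{x,v\}\qquad\text{and}\qquad P=Y\btu\{y,w\},\]
  where $v\in Y\btu F'$ and $w\in Y\btu F$. If $v\in Y$, then
  $v\notin X$, and $R$ contradicts the choice of $Y$. If $w\notin Y$,
  then $w\in X$, and $P$ contradicts that choice. Hence
  $R=Y\cup\{x,v\}$ and $P=Y-\{y,w\}$. The set $Z=(Y-y)\cup x$ is
  infeasible, being nearer to $X$ than $Y$ is, and both $Y$ and $Z$
  lie between $P$ and $R$. By~\ref{min}, $P=\emptyset$ and $R=E$.
  Since $|X|=|Y|$, we have shown:

  \begin{sublemma}\label{small}
    The sets $\emptyset$ and $E$ are feasible, and every hole $X$
    satisfies $|X|\leq 2$ and $|E-X|\leq 2$.
  \end{sublemma}

  Fix one pair $Y$, $Z$ as above, so $Y$ is feasible, $Z$ is a hole of
  the same size, and $|Y\btu Z|=2$. We have $2\leq|E|\leq 4$, and if
  $|E|=2$, then $D\cong U_1$.

  Let $E=\{a,b,c\}$. Statements~\ref{min} and~\ref{small} are
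  preserved by duality, as is $U_2$, so we may assume that $Y=\{c\}$
  and $Z=\{a\}$. By~\ref{min}, their union $\{a,c\}$ is infeasible, so
  (SE) for $(\emptyset,E,a)$ makes $\{a,b\}$ feasible.
  Applying~\ref{min} between $\emptyset$ and $\{a,b\}$ shows that
  $\{b\}$ is infeasible, and applying it between $\{c\}$ and $E$ shows
  that $\{b,c\}$ is infeasible. Thus, $D=U_2$.

  Finally, let $|E|=4$, so all holes have size two. The sets $Y\cap Z$
  and $Y\cup Z$ are infeasible by~\ref{min}. They have sizes one and
  three, so they are not holes, and therefore no feasible set has
  either size. Hence the feasible sets other than $\emptyset$ and $E$
  are the edges of a graph on $E$. By (SE) for $(\emptyset,E,u)$ and
  $(E,\emptyset,u)$, each vertex $u$ is on some edge but not on every
  edge. So the edges form neither a triangle nor a star, and two of
  them are disjoint. The other four pairs of vertices form a
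  $4$-cycle, and one of these pairs is the non-edge $Z$. From this
  cycle the graph therefore has no edge, one edge, two disjoint edges,
  two adjacent edges, or three edges. These give $U_3$, $U_4$, $U_5$,
  $U_6$, and $U_7$, respectively.
\end{proof}

None of the seven is a minor of another. Indeed, all minors of
$U_3,\ldots,U_7$ are even, while $U_1$ and $U_2$ are not, and $U_2$,
unlike $U_1$, has no chain of three feasible sets of consecutive
sizes. Since minors of even set systems are even, we also recover
\cite[Corollary~3.7]{BCN}.

\begin{cor}
  Among even delta-matroids, the Higgs lift delta-matroids are those
  in which no minor is isomorphic to one of $U_3,\ldots,U_7$.
\end{cor}

The full case does not require Theorem~\ref{thm:higgs}. Let $S_n$ be
the set system on $n$ elements whose only feasible sets are the empty
set and the ground set.

\begin{prop}[{\cite[Corollary~3.6]{BCN}}]\label{prop:full}
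  The full Higgs lift delta-matroids are exactly the delta-matroids in
  which no minor is isomorphic to $U_1$ or $S_2$.
\end{prop}

\begin{proof}
  As in Lemma~\ref{lem:holes}, a delta-matroid $D$ is a full Higgs
  lift delta-matroid precisely when every set between two feasible
  sets is feasible. This property passes to minors, and $U_1$ and
  $S_2$ lack it. If $D$ lacks it, take an infeasible set $X$ and
  feasible sets $F$ and $F'$ with $F\subseteq X\subseteq F'$, where
  $F$ is a maximal feasible subset of $X$. For $u\in X-F$, the set
  $F\cup u$ is infeasible, so (SE) for $(F,F',u)$ gives a feasible set
  $R=F\cup\{u,v\}$ of size $|F|+2$. Then $D[F,R]$ is isomorphic to
  $U_1$ or $S_2$.
\end{proof}

\section{The excluded minors for delta-matroids}\label{sec:exmin}

We again use the names from~\cite{BCN}. Each $T_i$ has $\emptyset$ and
its ground set as feasible sets, together with the sets shown here.
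\[
\begin{array}{c|c|l}
  & \text{ground set} & \text{other feasible sets}\\ \hline
  T_1 & abc  & ab\\
  T_2 & abc  & ab,\ ac\\
  T_3 & abc  & a,\ ab\\
  T_4 & abc  & a,\ ab,\ ac\\
  T_5 & abcd & ab\\
  T_6 & abcd & ab,\ ac\\
  T_7 & abcd & ab,\ ac,\ ad\\
  T_8 & abcd & a,\ ab,\ ac,\ ad
\end{array}
\]

\begin{thm}[{\cite[Theorem~5.1]{BCN}}]\label{thm:delta}
  The delta-matroids are exactly the proper set systems in which no
  minor is isomorphic to a twist of one of $T_1,\ldots,T_8$ or of some
  $S_n$ with $n\geq 3$.
\end{thm}

\begin{proof}
  In each $T_i$, and in each $S_n$ with $n\geq3$, the ground set $E$
  has at least three elements and some element $a$ lies in every
  nonempty feasible set. So (SE) fails for $(E,\emptyset,a)$, and no
  twist of one of these set systems is a minor of a delta-matroid.

  Conversely, suppose that (SE) fails in $S=(E,\mathcal{F})$, and
  choose a failing triple $(X,Y,a)$ with $|X\btu Y|$ least. By
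  replacing $S$ with $S[X\cap Y,X\cup Y]*(Y-X)$, we may assume that
  this triple is $(E,\emptyset,a)$, and that (SE) holds for any two
  feasible sets that are not complementary. Note that $|E|\geq 3$, as
  otherwise $E-\{a,v\}=\emptyset$ for some $v$.

  Call a feasible set \emph{inner} if it is neither $\emptyset$ nor
  $E$. Every inner set $Z$ contains $a$, since otherwise $(E,Z,a)$
  would also fail. So the feasible set $Z-\{a,v\}$ that (SE) gives for
  $(Z,\emptyset,a)$ is empty. Thus:

  \begin{sublemma}\label{star}
    Every inner set contains $a$ and has at most two elements.
  \end{sublemma}

  If there is no inner set, then $S\cong S_{|E|}$. Otherwise, take an
  inner set $Z$ and $u\in E-Z$. Then (SE) for $(E,Z,u)$ gives a
  feasible set $E-\{u,v\}$ that contains $Z$ and so is inner. Hence
  $|E|\leq 4$.

  By~\ref{star}, $S$ is now determined up to isomorphism by $|E|$, the
  number of feasible pairs, and whether $\{a\}$ is feasible. If
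  $\{a\}$ is infeasible, we get $T_1$, $T_2$, $T_5$, $T_6$, or $T_7$.
  If $\{a\}$ is feasible and $|E|=3$, we get $T_1^*$, $T_3$, or $T_4$.
  If $\{a\}$ is feasible and $|E|=4$, then, as no three-element set is
  feasible, (SE) for $(\{a\},E,u)$ makes $\{a,u\}$ feasible for each
  $u\neq a$, and we get $T_8$.
\end{proof}

These obstructions are also minor-minimal. Axiom (SE) is automatic when
$|X\btu Y|\leq 2$. In the set systems $S_n$ and $T_i$, the only other
pair of non-complementary feasible sets is $\{a\}$, $E$ in $T_8$.
There we take $v=u$ for $(\{a\},E,u)$, and any $v\notin\{a,u\}$ for
$(E,\{a\},u)$. So in these set systems and their twists, (SE) fails
only for complementary pairs, and no such pair survives a deletion or
a contraction.

\end{document}
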